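\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}

\title{Shortest vectors and orbits of groups of Euclidean type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the semidirect product of a compact Lie group with a vector space, Arathoon and Montaldi found a bijection between adjoint and coadjoint orbits under which paired orbits are vector bundles over a common base. We give a short proof, based on the observation that paired orbits have the same shortest vectors. One argument treats both representations, and it needs no momentum map, little groups or group extensions. Their sharper theorem for the Euclidean group, that one orbit of each pair fibres over the other, reduces to an inclusion between two subspaces.
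\end{abstract}

\section{Introduction}

A compact Lie group has the same adjoint and coadjoint orbits, since an invariant inner product identifies the two representations. For the Euclidean group no invariant inner product exists in general, and the two families of orbits can look quite different. They can nevertheless be paired off. Cushman and van der Kallen \cite{CK} noticed such a pairing for affine orthogonal groups, including the Poincar\'e group, and Arathoon \cite{A15} described one geometrically for the special Euclidean group. Arathoon and Montaldi \cite[Theorem 2.3]{AM} then constructed a bijection for every semidirect product \(H\ltimes V\) with \(H\) compact, and proved that paired orbits are vector bundles over the same manifold. For \(E(n)\) and \(SE(n)\) they showed further that one orbit of each pair is a vector or affine bundle over the other \cite[Theorem 2.5]{AM}. We reprove both theorems in full.

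The idea is visible for \(SE(2)\). Draw both families of orbits in a single copy of \(\R^3\). Apart from the origin, the adjoint orbits are the horizontal planes at non-zero height and the horizontal circles centred at the origin. The coadjoint orbits are the points of the vertical axis and the cylinders around it. Each plane comes nearest to the origin at one of the points, and each cylinder does so along one of the circles. This is the general rule: \emph{two orbits are paired when they have the same shortest vectors}. It holds because translations move a vector \(x\) along an affine subspace, so that being shortest is expressed by equations of the form \(\langle Nx,x\rangle=0\). Such equations do not distinguish an operator from its transpose, and hence do not distinguish a representation from its dual.

The proof in \cite{AM} handles the two representations separately. It writes each isotropy group as an extension, using Rawnsley's description \cite{Rawnsley} of the coadjoint action by a momentum map and little groups. It then shows that the extensions split on a set \(\Delta\) of normal forms, reads off the bundles from the isotropy groups, and builds an associated bundle for the Euclidean case. The sequel \cite{A18} reaches certain non-compact \(H\), again through separate analyses of little groups and centralisers. We need none of these steps. We do keep the set \(\Delta\), which is part of the statement, and the two orthogonal decompositions in the proof of \cite[Proposition 2.2]{AM} correspond to the two cases of Proposition~\ref{foot} below.

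Representing an orbit by its shortest vectors is an idea of Kempf and Ness \cite{KN}, carried over to real groups by Richardson and Slodowy \cite{RS}. Their theorems concern reductive groups and are not used here. For \(SE(3)\) the same minimisation is classical: it defines the Mozzi--Chasles axis of a rigid motion and Poinsot's central axis of a system of forces (see \cite{Ball} for these axes).

Section~\ref{sec:geometry} proves the bijection theorem. Section~\ref{sec:Euclidean} proves the theorem for the Euclidean group, and then recovers the description in \cite{AM} of its orbits by flags. As in \cite{AM}, the group \(H\) is compact throughout, so the Poincar\'e group is not covered.

\subsection{Notation}

\begin{defn}[\cite{AM}]
Let \(H\) be a compact Lie group, possibly disconnected, and \(V\) a finite-dimensional real representation of \(H\). The group \(G=H\ltimes V\), with product \((r,d)(s,a)=(rs,d+ra)\), is said to be of \emph{Euclidean type}.
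\end{defn}

We view \(H\) and \(V\) as subgroups, so that \(G=VH\). Fix any \(H\)-invariant inner products on \(\h\) and \(V\), and give \(\g=\h\oplus V\) their orthogonal sum. Each \(\omega\in\h\) then acts on \(V\) by a skew operator. We identify \(\g\) with \(\g^*\) by \(x\mapsto\langle x,\cdot\,\rangle\), which is the map \(\varphi\) of \cite{AM}. The coadjoint action becomes a second action on \(\g\), given by the transposes \(\Ad^*_g=(\Ad_{g^{-1}})^T\). The adjoint and coadjoint orbits through \(x\) are written \(\orb_x\) and \(\orb^*_x\).

As in \cite{AM}, a bundle is called \emph{\(G\)-equivariant} when its projection is, and an \(H\)-orbit serving as a base is made a \(G\)-space by letting \(V\) act trivially.

We use two textbook facts \cite[Theorems 10.34 and 21.18]{Lee}. First, the kernel of a vector bundle morphism of constant rank is a subbundle. Second, a manifold with a smooth transitive action of a Lie group is equivariantly diffeomorphic to the quotient of the group by a stabiliser. In particular, an equivariant bijection between two such manifolds is a diffeomorphism.

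\section{Orbit geometry}\label{sec:geometry}

We first record what the two actions have in common. After that it will not matter which of them is being discussed.

\subsection{Shortest vectors}

Conjugation by \(r\in H\) sends \((s,a)\) to \((rsr^{-1},ra)\), and conjugation by \(d\in V\) sends it to \((s,a+d-sd)\). Differentiating gives
\begin{equation}\label{adjoint}
\Ad_r(\omega,v)=(\Ad_r\omega,rv),\qquad \Ad_d=I+N_d,\quad\text{where } N_d(\omega,v)=(0,-\omega d).
\end{equation}
Since \(\Ad_r\) is orthogonal, \(\Ad^*_r=\Ad_r\), and we write \(rx\) for this common action of \(H\). Also \(\Ad_d^*=I-N_d^T\). For \(x=(\omega,v)\) we have
\begin{equation}\label{transpose}
\langle N_d^Tx,x\rangle=\langle N_dx,x\rangle=-\langle\omega d,v\rangle=\langle d,\omega v\rangle.
\end{equation}

\begin{defn}[\cite{AM}]
The \emph{Cartan subset} is the \(H\)-invariant set \(\Delta=\{(\omega,v)\in\g~|~\omega v=0\}\).
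\end{defn}

Now let \(g\cdot x\) stand for either of the two actions. Then \(d\cdot x=x+M_dx\) for \(d\in V\), where \(M_d\) is \(N_d\) or \(-N_d^T\) and so depends linearly on \(d\). In both cases \eqref{transpose} says that
\begin{equation}\label{Delta}
\Delta=\{x~|~\langle M_dx,x\rangle=0\text{ for all }d\in V\}.
\end{equation}

\begin{propn}\label{foot}
For either action, every \(V\)-orbit meets \(\Delta\) in exactly one point, which is its unique shortest vector.
\end{propn}

\begin{proof}
If \(x\) is any point of a \(V\)-orbit \(A\), then \(A=x+\{M_dx~|~d\in V\}\). So \(A\) is an affine subspace, and by \eqref{Delta} the vector \(x\) lies in \(\Delta\) exactly when it is perpendicular to the direction of \(A\). An affine subspace has exactly one such point, the point nearest to the origin.
\end{proof}

\subsection{Orbits as bundles}

Fix \(x\in\Delta\) and let \(B=Hx\), a compact manifold contained in \(\Delta\). For \(y\in B\) let
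\[
K_y=\{d\in V~|~M_dy=0\}
\]
be the subspace of translations fixing \(y\). Since \((rd)\cdot(ry)=r(d\cdot y)\), we have \(K_{ry}=rK_y\). The bundle morphism \((y,d)\mapsto(y,M_dy)\) from \(B\times V\) to \(B\times\g\) therefore has constant rank, and the spaces \(K_y\) form a subbundle \(K\). The quotient
\begin{equation}\label{model}
E=(B\times V)/K=\{(y,a+K_y)~|~y\in B,\ a\in V\}
\end{equation}
is a vector bundle over \(B\). The transitive action \((r,d)(y,a)=(ry,ra+d)\) of \(G\) on \(B\times V\) descends to a smooth transitive action on \(E\), for which \(E\to B\) is equivariant.

\begin{propn}\label{bundle}
For either action, the map \((y,a+K_y)\mapsto a\cdot y\) is a \(G\)-equivariant diffeomorphism from \(E\) onto the orbit \(G\cdot x\).
\end{propn}

\begin{proof}
The map is well defined because \(K_y\) fixes \(y\). It is equivariant because \((r,d)\cdot(a\cdot y)=(ra+d)\cdot(ry)\), and so its image is \(G\cdot x\). If \(a\cdot y=a'\cdot y'\), then \(y\) and \(y'\) are points of \(\Delta\) in the same \(V\)-orbit. Hence \(y=y'\) by Proposition~\ref{foot}, and then \(a-a'\in K_y\). The map is thus an equivariant bijection between homogeneous spaces, and so a diffeomorphism.
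\end{proof}

\subsection{The bijection}

\begin{thm}[{\cite[Theorem 2.3]{AM}}]\label{bijection}
Let \(G\) be of Euclidean type. The rule \(\orb_x\mapsto\orb_x^*\), for \(x\in\Delta\), is a well-defined bijection from the set of all adjoint orbits to the set of all coadjoint orbits. Both \(\orb_x\) and \(\orb^*_x\) are \(G\)-equivariant vector bundles over \(B=Hx\), whose fibres are the orbits of \(V\). In particular, they are homotopy equivalent.
\end{thm}

\begin{proof}
Take either action. By Proposition~\ref{foot} every orbit contains some \(x\in\Delta\), and the orbit \(G\cdot x=V\cdot(Hx)\) then meets \(\Delta\) precisely in \(Hx\). So \(Hx\mapsto G\cdot x\) is a bijection from \(\Delta/H\) to the set of orbits. The set \(\Delta/H\) is the same for both actions, which proves the first claim. The second is Proposition~\ref{bundle}. Scaling the fibres to zero gives a deformation retraction of each orbit onto \(B\).
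\end{proof}

All points of \(B\) have the same length, so Proposition~\ref{foot} also shows that \(B\) is the set of shortest vectors of both \(\orb_x\) and \(\orb^*_x\). This is the rule given in the introduction.

Arathoon and Montaldi ask about other contragredient pairs. The argument applies unchanged to any finite-dimensional real representation \(W\) of \(G\) in which \(d\) acts as \(I+N_d\), with \(N_d\) linear in \(d\). Choose an \(H\)-invariant inner product on \(W\) and define \(\Delta\) by \eqref{Delta}. This set is \(H\)-invariant by Proposition~\ref{foot}, because \(H\) permutes the \(V\)-orbits isometrically. Theorem~\ref{bijection} then holds for the orbits in \(W\) and \(W^*\).

\section{Orbits of the Euclidean group}\label{sec:Euclidean}

Proposition~\ref{bundle} presents two paired orbits as quotients of the same bundle \(B\times V\). If one kernel contains the other, then one orbit is a quotient of the other. We show that this always happens for the Euclidean group.

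\subsection{Bundles between paired orbits}

From now on \(K\) and \(E\) refer to the adjoint action, and \(K'\) and \(E'\) to the coadjoint action. Let \(y=(\omega,v)\). By \eqref{adjoint}, \(N_dy=0\) means that \(\omega d=0\). The equation \(N_d^Ty=0\) means that \(y\) is perpendicular to \(\Imag N_d\), that is, \(\langle v,\xi d\rangle=0\) for all \(\xi\in\h\). As each \(\xi\) is skew,
\begin{equation}\label{kernels}
K_y=\ker\omega,\qquad K'_y=(\h v)^\perp.
\end{equation}
The second space is the one denoted by \(\ker\tau_p\) in \cite{AM}, where \(p=\langle v,\cdot\,\rangle\).

\begin{thm}[{\cite[Theorem 2.5]{AM}}]\label{Euclidean}
Let \(G\) be \(E(n)\) or \(SE(n)\), and let \(x=(\omega,v)\in\Delta\).
\begin{enumerate}
\item If \(v=0\), then \(\orb_x\) is a \(G\)-equivariant vector bundle over \(\orb^*_x\) with fibre \(\Imag\omega\).
\item If \(v\ne0\), then \(\orb^*_x\) is a \(G\)-equivariant affine bundle over \(\orb_x\) with fibre \(\ker\omega/K'_x=\ker\omega/\R v\).
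\end{enumerate}
\end{thm}

\begin{proof}
Identify \(\orb_x\) with \(E\) and \(\orb^*_x\) with \(E'\). If \(v=0\), then \(K'=B\times V\) by \eqref{kernels}, so \(E'=B\). The required bundle is \(E\to B\), with fibre \(V/\ker\omega\cong\Imag\omega\).

If \(v\ne0\), then \(\mathfrak{so}(n)v=v^\perp\). Indeed, skew operators send \(v\) into \(v^\perp\), and for \(u\perp v\) the skew operator \(z\mapsto\langle v,z\rangle u-\langle u,z\rangle v\) sends \(v\) to \(|v|^2u\). Since \(\omega v=0\), equation \eqref{kernels} gives
\[
K'_x=\R v\subset\ker\omega=K_x.
\]
Applying \(H\), we find \(K'\subset K\). Hence there is a \(G\)-equivariant surjection of vector bundles over \(B\),
\[
E'\longrightarrow E,\qquad (y,a+K'_y)\longmapsto(y,a+K_y).
\]
A splitting identifies it with the projection \(E\oplus(K/K')\to E\), so it is an affine bundle over \(E\). Its fibres are the affine spaces \((a+K_y)/K'_y\), which \(G\) permutes by affine maps.
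\end{proof}

The proof of Part 1 is valid for every group of Euclidean type. That of Part 2 needs only \(\h v=v^\perp\), and so is valid whenever \(H\) is transitive on the unit sphere of \(V\).

\subsection{Flags}

Both theorems are now proved. We finish by reading off from \eqref{model} the flag manifolds of \cite[Section 3]{AM}.

A \emph{Hermitian flag} in the sense of \cite{AM} amounts to an ordered orthogonal decomposition of \(\R^n\), some of whose summands carry an orientation or an orthogonal complex structure. Its \emph{signature} records the dimension of each summand and the kind of structure on it. Choosing adapted orthonormal bases shows that \(O(n)\) is transitive on the flags of each signature.

Let \((\omega,v)\in\Delta\). Write the non-zero eigenvalues of the symmetric operator \(-\omega^2\) as \(\lambda_j^2\), with \(0<\lambda_1<\dots<\lambda_k\). The corresponding eigenspace \(V_j\) carries the orthogonal complex structure \(\lambda_j^{-1}\omega\). The \emph{flag of} \((\omega,v)\) is
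\[
(\R v,\ \ker\omega\cap v^\perp,\ V_1,\dots,V_k),
\]
where \(\R v\) is oriented by \(v\) and zero summands are omitted.

\begin{cor}[{\cite[Theorems 3.2 and 3.4]{AM}}]
Let \(G=E(n)\) and \(x=(\omega,v)\in\Delta\), and let \(\mathcal F\) be the manifold of Hermitian flags with the same signature as the flag of \(x\). Up to equivariant diffeomorphism:
\begin{enumerate}
\item \(B\) is \(\mathcal F\);
\item \(\orb_x\) consists of the flags in \(\mathcal F\) together with a translate of the sum of their non-complex summands;
\item \(\orb^*_x\) is \(\mathcal F\) if \(v=0\), and otherwise consists of the flags in \(\mathcal F\) together with a translate of their oriented line.
\end{enumerate}
\end{cor}

\begin{proof}
Sending a point of \(B\) to its flag is \(O(n)\)-equivariant, hence onto \(\mathcal F\). It is injective, since a point is determined by its flag and the numbers \(|v|,\lambda_1,\dots,\lambda_k\), which are constant on \(B\). This proves Part 1. The other parts follow from Proposition~\ref{bundle} on substituting \eqref{kernels} into \eqref{model}.
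\end{proof}

These flags with a chosen translate are the affine flags, with or without grain, of \cite{AM}.

\begin{thebibliography}{9}

\bibitem{A15}
Arathoon, P., 2015. \emph{Coadjoint orbits of the special Euclidean group}. MPhil thesis, University of Manchester.

\bibitem{A18}
Arathoon, P., 2018. A bijection between the adjoint and coadjoint orbits of a semidirect product. arXiv:1806.08406.

\bibitem{AM}
Arathoon, P. and Montaldi, J., 2018. Hermitian flag manifolds and orbits of the Euclidean group. arXiv:1804.09463.

\bibitem{Ball}
Ball, R.S., 1900. \emph{A treatise on the theory of screws}. Cambridge University Press.

\bibitem{CK}
Cushman, R. and van der Kallen, W., 2006. Adjoint and coadjoint orbits of the Poincar\'e group. \emph{Acta Applicandae Mathematicae}, 90, pp.65--89.

\bibitem{KN}
Kempf, G. and Ness, L., 1979. The length of vectors in representation spaces. In \emph{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Mathematics 732, pp.233--243. Springer.

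\bibitem{Lee}
Lee, J.M., 2013. \emph{Introduction to smooth manifolds}, 2nd edition. Springer.

\bibitem{Rawnsley}
Rawnsley, J.H., 1975. Representations of a semi-direct product by quantization. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 78, pp.345--350.

\bibitem{RS}
Richardson, R.W. and Slodowy, P.J., 1990. Minimum vectors for real reductive algebraic groups. \emph{Journal of the London Mathematical Society} (2), 42, pp.409--429.

\end{thebibliography}
\end{document}
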